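\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Yaglom limit for unimodal L\'evy processes]{A short proof of the Yaglom limit\\ for unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that isotropic unimodal L\'evy processes with regularly varying L\'evy density have the same Yaglom limit in Lipschitz cones as the isotropic $\alpha$-stable process. The convergence holds in total variation.
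\end{abstract}

\maketitle

\section{Introduction}\label{sec:i}

Consider a pure-jump isotropic unimodal L\'evy process $\bfX=(X_t\colon t\ge0)$ in $\Rd$, $d\ge1$. Its law is determined by
\[
\E_0 e^{i\xi\cdot X_t}=e^{-t\psi(\xi)},\qquad \psi(\xi)=\int_{\Rd}(1-\cos\xi\cdot z)\,\nu(z)\,dz,
\]
where the L\'evy density $\nu$ is radial and non-increasing in $|z|$, $\int\nu(z)\,dz=\infty$ and $\int(|z|^2\wedge1)\nu(z)\,dz<\infty$. The radial profiles of $\nu$ and $\psi$ are denoted by the same letters, and $\psi^{-1}(u)=\sup\{r\ge0\colon\psi(r)=u\}$. Fix a Lipschitz cone $\Gamma$ with vertex at $0$ and put
\[
\tau=\inf\{t>0\colon X_t\notin\Gamma\}.
\]
We study the \emph{Yaglom limit}, that is, the limiting law of the rescaled position $X_s$ given $\tau>s$, as $s\to\infty$.

For the isotropic $\alpha$-stable process $\bfX^\alpha$, which has $\psi(\xi)=|\xi|^\alpha$ and exit time $\tau^\alpha$, Bogdan, Palmowski and Wang \cite[Theorem 1.1]{BPW} found a probability measure $\mu^\alpha$ such that
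\begin{equation}\label{eq:stable}
\lim_{s\to\infty}\P_x\big(s^{-1/\alpha}X^\alpha_s\in A\,|\,\tau^\alpha>s\big)=\mu^\alpha(A),\quad x\in\Gamma,\ A\subset\Gamma.
\end{equation}
Armstrong, Bogdan, Grzywny, Le\.zaj and Wang \cite[Theorem 1.1]{ABGLW} proved that the conditional law of $\psi^{-1}(1/s)X_s$ tends to the same $\mu^\alpha$ on every Borel set, under three assumptions:
\begin{itemize}
\item[{\bf A1}] For some $\beta\in(0,2)$ and $M>1$, $\nu(r_1)\le M(r_2/r_1)^{d+\beta}\nu(r_2)$ whenever $0<r_1<r_2$.
\item[{\bf A2}] The profile $\nu$ varies regularly at infinity, with index $-d-\alpha$, where $0<\alpha<2$.
\item[{\bf A3}] The function $e^{-t\psi}$ is integrable for some $t>0$.
\end{itemize}
We give a short proof of their theorem, which needs only {\bf A2}.

\begin{theorem}\label{thm:main}
Assume {\bf A2} and let $\Gamma$ be a Lipschitz cone with vertex at $0$. There is a probability measure $\mu^\alpha$ on $\Gamma$, depending only on $\alpha$ and $\Gamma$, such that for every $x\in\Gamma$,
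\begin{equation}\label{eq:main}
\lim_{s\to\infty}\ \sup_{A\subset\Rd}\Big|\P_x\big(\psi^{-1}(1/s)X_s\in A\,|\,\tau>s\big)-\mu^\alpha(A)\Big|=0.
\end{equation}
The same is true if $x$ is replaced by points $x_s\in\Gamma$ with $\psi^{-1}(1/s)x_s\to0$.
\end{theorem}

The proof does not use \eqref{eq:stable}. The choice $\bfX=\bfX^\alpha$ recovers \eqref{eq:stable} and shows that $\mu^\alpha$ is the measure of \cite{BPW} and \cite{ABGLW}. We do not reprove the heat kernel estimates or the pointwise convergence of densities that are also obtained in \cite{ABGLW}.

We briefly recall the earlier approaches. On the half-line, Yaglom limits were given by Haas and Rivero \cite{HR} for self-similar processes, and by Rivero \cite{R}, using fluctuation theory, for L\'evy processes attracted to a stable law. In cones, \cite{BPW} and \cite{ABGLW} write the survival probability as a Green potential and find its asymptotics at the vertex by means of the Martin kernel. This rests on the boundary Harnack principle and on sharp estimates of the Dirichlet heat kernel, which in \cite{ABGLW} must be uniform over the rescaled processes. Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite{BKLP} and Le\.zaj \cite{L} treat stable processes in fat cones through an Ornstein--Uhlenbeck semigroup. Their method uses self-similarity and, again, the Martin kernel and heat kernel estimates. Cygan, Denisov, Palmowski and Wachtel \cite{CDPW} handle a class of asymptotically stable random walks in circular cones by constructing a harmonic function.

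Our argument needs no harmonic functions, Green functions or sharp heat kernel estimates. We show that the conditioned process forgets its starting point, because it has a fixed chance of making one large jump into the bulk of the cone. The starting point may then be moved to a macroscopic distance from the vertex, where the ordinary invariance principle applies. The role of the boundary Harnack principle is taken by a simple observation: the survival probability is monotone along an open cone of directions.

Several ingredients are borrowed. Doeblin's condition for conditioned processes is the method of Champagnat and Villemonais \cite{CV}, who also exploit monotonicity of the survival probability in dimension one. Reduction of oscillation across scales is familiar from Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} and Kwa\'snicki and Juszczyszyn \cite{KJ}. The one-jump bound \eqref{eq:lower} is a variant of Bogdan, Grzywny and Ryznar \cite[Lemma 1.10]{BGR14}. Inequality \eqref{eq:key} is a close relative of an estimate in \cite[Section 3]{ABGLW}, and that paper also uses the invariance principle to pass to the stable process. All the estimates that we need are proved below.

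Section~\ref{sec:prelims} collects classical facts. Section~\ref{sec:est} shows that the starting point is forgotten. In Section~\ref{sec:rp} we rescale the process and prove Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelims}

From now on {\bf A2} is in force. All sets and functions are Borel, and $\|\eta\|=\sup_A|\eta(A)|$ for a finite signed measure $\eta$. Thus two probability measures are at distance at most $1$.

A Lipschitz cone with vertex at $0$ is a non-empty open set $\Gamma$, invariant under dilations and with $0\in\partial\Gamma$, which near each boundary point is the region above a Lipschitz graph in suitable orthonormal coordinates. In particular, $\partial\Gamma$ has Lebesgue measure zero. We use the coordinates attached to the vertex, denote the Lipschitz constant by $L$, and set
\[
K=\{y\in\Rd\colon y_d>L|(y_1,\dots,y_{d-1})|\},\qquad \one=(0,\dots,0,1)\in K.
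\]
For $d=1$ this means $K=\Gamma=(0,\infty)$. We have
\begin{equation}\label{eq:geom}
\Gamma+K\subset\Gamma\qquad\text{and}\qquad K\subset\Gamma.
\end{equation}
Indeed, after a dilation the points involved lie near the vertex, and adding a vector from $K$ keeps a point above the graph. Translating the paths, we obtain the monotonicity mentioned above:
\begin{equation}\label{eq:mono}
\P_y(\tau>t)\ge\P_z(\tau>t)\qquad\text{if } z\in\Gamma \text{ and } y-z\in K.
\end{equation}
For $R>0$ let
\[
K_R=\{y\colon\dist(y,K^c)>R\},\qquad h(R)=\int_{\Rd}\Big(\frac{|z|^2}{R^2}\wedge1\Big)\nu(z)\,dz,\qquad m(dy)=\nu(2y)\,dy.
\]
Note that $K_R=RK_1$ and that $|y|>R$ on $K_R$. The function $h$ is continuous and strictly decreasing from $\infty$ to $0$, and $h(R)\le k^2h(kR)$ for $k\ge1$.

Here is what we take from {\bf A2}. If $0\le g(z)\le C(|z|^2\wedge1)$, then
\[
\lim_{R\to\infty}\frac{1}{R^d\nu(R)}\int_{\Rd}g(z/R)\nu(z)\,dz=\int_{\Rd}g(z)|z|^{-d-\alpha}\,dz.
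\]
To see this, fix $0<\eta<\alpha\wedge(2-\alpha)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is $R_0$ such that $\nu(Rz)/\nu(R)\le2|z|^{-d-\alpha}(|z|^\eta\vee|z|^{-\eta})$ when $R\ge R_0$ and $R|z|\ge R_0$. The part of the integral on the left with $|z|<R_0$ is $O(R^{-2})=o(R^d\nu(R))$. In the remaining part we substitute $Rz$ for $z$ and use dominated convergence.

Taking for $g$ the functions $|z|^2\wedge1$, $1-\cos z_1$ and $1_{K_2}$, we see that $h(R)$, $\psi(1/R)$ and $m(K_R)$ are asymptotic to positive multiples of $R^d\nu(R)$, which varies regularly with index $-\alpha$. In particular, there are $c_1,R_1>0$ such that
\begin{equation}\label{eq:mK}
m(K_R)\ge c_1h(R),\quad R\ge R_1.
\end{equation}
Let $b(s)=1/\psi^{-1}(1/s)$. The function $\psi$ is continuous, positive off the origin and, by the Riemann--Lebesgue lemma, bounded away from zero at infinity. Hence $\psi(1/b(s))=1/s$ for large $s$, and $b(s)\to\infty$. Therefore, with some $c_2>0$,
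\begin{equation}\label{eq:rv}
\lim_{s\to\infty}s\psi\big(\xi/b(s)\big)=|\xi|^\alpha,\qquad\lim_{s\to\infty}s\,h\big(\theta b(s)\big)=c_2\theta^{-\alpha},\qquad\xi\in\Rd,\ \theta>0.
\end{equation}

Next, let $\sigma_R=\inf\{t\ge0\colon|X_t-X_0|\ge R\}$. There is $C_0=C_0(d)$ such that for every bounded stopping time $S$,
\begin{equation}\label{eq:pruitt}
\P_x(\sigma_R\le S)\le C_0h(R)\,\E_xS.
\end{equation}
This is a form of Pruitt's estimate \cite{P}, see also \cite[Lemma 2.1]{BGR15}. For the proof, fix a smooth $\phi\colon\Rd\to[0,1]$ supported in the unit ball, with $\phi(0)=1$, and let $\phi_R(y)=\phi((y-x)/R)$. The generator of $\bfX$ maps $\phi_R$ to
\[
\frac12\int_{\Rd}\big(\phi_R(y+z)+\phi_R(y-z)-2\phi_R(y)\big)\nu(z)\,dz,
\]
which is at most $C_0h(R)$ in absolute value. By Dynkin's formula,
$\P_x(\sigma_R\le S)\le1-\E_x\phi_R(X_{S\wedge\sigma_R})\le C_0h(R)\E_xS$.

We quote three further classical results.
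\begin{itemize}
\item The Ikeda--Watanabe formula \cite{IW}. If $\tau_D$ is the exit time from a bounded open set $D\ni x$, and $f(u,z)\ge0$ vanishes for $z\in\overline D$, then
\begin{equation}\label{eq:IW}
\E_xf(\tau_D,X_{\tau_D})=\E_x\int_0^{\tau_D}\!\!\int_{\Rd}f(u,z)\nu(z-X_u)\,dz\,du.
\end{equation}
\item Unimodality \cite{W}, \cite[Theorem 27.7]{S}. For $t>0$, the law of $X_t$ under $\P_0$ has a radial density, non-increasing in $|z|$.
\item The invariance principle \cite[Corollary VII.3.6]{JS}. If the characteristic exponents of L\'evy processes converge pointwise to that of a L\'evy process, then the processes converge in law in the Skorokhod topology.
\end{itemize}

\section{Estimates of the conditioned process}\label{sec:est}

For $t>0$ and $x\in\Gamma$ define the radius $r(t)$, the measure $q_t(x,\cdot)$ and the number $F_x(t)$ by
\[
C_0\,t\,h(r(t))=\tfrac12,\qquad q_t(x,A)=\P_x(X_t\in A,\ \tau>t),\qquad F_x(t)=\E_x(\tau\wedge t).
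\]
Then $r(t)$ increases to infinity, and $F_x(t)=\int_0^t\P_x(\tau>u)\,du>0$. The first lemma bounds $q_t(x,\cdot)$ from below and from above with the same factor $F_x(t)$.

\begin{lemma}\label{lem:two}
Let $t>0$, $r=r(t)$, $x\in\Gamma$ and $|x|\le r$. Then
\begin{align}
q_t(x,A)&\ge\tfrac13F_x(t)\,m(A),&&A\subset K_{3r},\label{eq:lower}\\
q_t(x,\{|y|\ge R\})&\le18C_0F_x(t)\,h(R\vee3r),&&R\ge0.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Let $D=\Gamma\cap B(x,r)$ and $S=\tau_D\wedge t=\tau\wedge\sigma_r\wedge t$. Since $\tau\wedge t\le S+t1_{\{\sigma_r\le S\}}$, \eqref{eq:pruitt} gives
\[
F_x(t)\le\tfrac32\E_xS\qquad\text{and also}\qquad\P_0(\sigma_r>t)\ge\tfrac12.
\]
The set $K_{2r}$ is disjoint from $\overline D$. A path which leaves $D$ by a jump into $K_{2r}$, and then moves by less than $r$ for time $t$, survives beyond $t$. By the strong Markov property and \eqref{eq:IW},
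\[
q_t(x,A)\ge\E_x\int_0^S\!\!\int_{K_{2r}}\P_0(\sigma_r>t,\ z+X_{t-u}\in A)\,\nu(z-X_u)\,dz\,du.
\]
Fix $u<S$ and write $w=X_u$, so that $|w|<2r$. By Fubini's theorem the inner integral equals
\[
\E_0\Big[\sigma_r>t;\ \int_A1_{K_{2r}}(y-X_{t-u})\,\nu(y-X_{t-u}-w)\,dy\Big].
\]
If $y\in A\subset K_{3r}$ and $\sigma_r>t$, then $y-X_{t-u}\in K_{2r}$ and $|y-X_{t-u}-w|\le|y|+3r\le2|y|$. Thus the inner integral is at least $m(A)/2$, and \eqref{eq:lower} follows.

If $R\ge3r$, then $\tau>t$ and $|X_t|\ge R$ force $\sigma_{R/2}\le\tau\wedge t$. By \eqref{eq:pruitt}, this has probability at most $4C_0h(R)F_x(t)$. If $R<3r$, we use
\[
\P_x(\tau>t)\le F_x(t)/t=2C_0h(r)F_x(t)\le18C_0h(3r)F_x(t).
\]
This proves \eqref{eq:upper}.
\end{proof}

Fix $t_1$ with $r(t_1)\ge R_1$ and put $\gamma=c_1/(54C_0)$. Decreasing $c_1$ if necessary, we have $\gamma<1$.

\begin{lemma}\label{lem:surv}
If $t_1\le t\le T$, $x\in\Gamma$ and $|x|\le r(t)$, then
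\begin{equation}\label{eq:early}
F_x(t)\le\gamma^{-1}(t/T)^\gamma\,T\,\P_x(\tau>T).
\end{equation}
\end{lemma}

\begin{proof}
Let $u\ge t$, so that $|x|\le r(u)$. By \eqref{eq:lower} and \eqref{eq:mK},
\begin{equation}\label{eq:key}
\P_x(\tau>u)\ge\tfrac13c_1F_x(u)h(3r(u))\ge\tfrac1{27}c_1F_x(u)h(r(u))=\gamma F_x(u)/u.
\end{equation}
This says that $(\ln F_x)'(u)\ge\gamma/u$ almost everywhere, whence $F_x(t)\le(t/T)^\gamma F_x(T)$. We conclude by \eqref{eq:key} with $u=T$.
\end{proof}

In particular, $\P_x(\tau>T)>0$ for all $x\in\Gamma$ and $T>0$, so we may condition on survival. The next lemma is Doeblin's condition for the conditioned process.

\begin{lemma}\label{lem:doeblin}
Let $t_1\le t<T$. There is a probability measure $\rho$ such that
\[
\rho_x:=\P_x(X_t\in\cdot\,|\,\tau>T)\ge\gamma\rho\qquad\text{for all }x\in\Gamma\text{ with }|x|\le r(t).
\]
\end{lemma}

\begin{proof}
Write $r=r(t)$, $q=q_t(x,\cdot)$ and $v(y)=\P_y(\tau>T-t)$ for $y\in\Gamma$. By the Markov property, $\rho_x(dy)=v(y)q(dy)/\int v\,dq$. We bound the denominator one level set at a time.

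Suppose that $\{v>a\}$ is non-empty, and let $R=\inf\{|z|\colon v(z)>a\}$ and $R'=R\vee3r$. For $y\in K_{R'}$ there is $z$ with $v(z)>a$ and $|z|<\dist(y,K^c)$. Then $y-z\in K$, so $v(y)>a$ by \eqref{eq:mono}. Hence
\[
K_{R'}\subset\{v>a\}\subset\{|y|\ge R\}.
\]
By \eqref{eq:upper} and \eqref{eq:mK},
\[
\gamma\,q(v>a)\le\tfrac13c_1F_x(t)h(R')\le\tfrac13F_x(t)\,m(K_{R'})\le\tfrac13F_x(t)\,m\big(K_{3r}\cap\{v>a\}\big).
\]
Integrating over $a>0$ we get $\gamma\int v\,dq\le\frac13F_x(t)\int_{K_{3r}}v\,dm$. We bound the numerator by \eqref{eq:lower}. The factor $\frac13F_x(t)$ cancels, and
\[
\rho_x(dy)\ge\gamma\,\frac{1_{K_{3r}}(y)v(y)\,m(dy)}{\int_{K_{3r}}v\,dm}=:\gamma\rho(dy).\qedhere
\]
\end{proof}

Let $\pi_T(x)=\P_x(X_T\in\cdot\,|\,\tau>T)$. We measure its dependence on $x$ by
\[
O_T(R)=\sup\big\{\|\pi_T(x)-\pi_T(x')\|\colon x,x'\in\Gamma,\ |x|,|x'|\le R\big\},\qquad\omega(\epsilon)=\limsup_{T\to\infty}O_T\big(r(\epsilon T)\big).
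\]

\begin{proposition}\label{prop:forget}
We have $\omega(\epsilon)\to0$ as $\epsilon\to0^+$.
\end{proposition}

\begin{proof}
Fix $\epsilon,\delta\in(0,1)$. For $T\ge t_1/\epsilon$ put $t=\epsilon T$ and $R=r(\delta(T-t))$. Let $x,x'\in\Gamma$ and $|x|,|x'|\le r(t)$. By \eqref{eq:upper}, \eqref{eq:early} and the definition of $R$,
\[
\rho_x(|y|>R)\le\frac{18C_0F_x(t)h(R)}{\P_x(\tau>T)}\le\frac{9\epsilon^\gamma}{\gamma\delta(1-\epsilon)}=:\eta,
\]
and likewise for $x'$. By Lemma~\ref{lem:doeblin}, $\rho_x=\gamma\rho+(1-\gamma)\tilde\rho_x$ with a probability measure $\tilde\rho_x$. The Markov property gives $\pi_T(x)=\int\pi_{T-t}(y)\rho_x(dy)$, so
\[
\pi_T(x)-\pi_T(x')=(1-\gamma)\iint\big(\pi_{T-t}(y)-\pi_{T-t}(y')\big)\,\tilde\rho_x(dy)\,\tilde\rho_{x'}(dy').
\]
The norm of the integrand is at most $O_{T-t}(R)$ if $|y|,|y'|\le R$, and at most $1$ otherwise. Since $(1-\gamma)\tilde\rho_x\le\rho_x$, we obtain $O_T(r(\epsilon T))\le(1-\gamma)O_{T-t}(R)+2\eta$. Letting $T\to\infty$,
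\[
\omega(\epsilon)\le(1-\gamma)\,\omega(\delta)+\frac{18\epsilon^\gamma}{\gamma\delta(1-\epsilon)}.
\]
The function $\omega$ is non-decreasing and bounded by $1$. We let $\epsilon\to0$ and then $\delta\to0$ to get $\omega(0^+)\le(1-\gamma)\omega(0^+)$. Hence $\omega(0^+)=0$.
\end{proof}

\section{Rescaled process}\label{sec:rp}

For large $s$ let $X^s_t=X_{st}/b(s)$. A superscript $s$ or $\alpha$ refers to $\bfX^s$ or $\bfX^\alpha$, respectively. By \eqref{eq:rv} and the invariance principle, $\bfX^s$ converges in law to $\bfX^\alpha$ when both start at $0$.

\subsection{Convergence of the killed distributions}
We only need starting points on one ray, at a fixed distance from the vertex.

\begin{lemma}\label{lem:inv}
For every $\theta>0$, $\|q^s_1(\theta\one,\cdot)-q^\alpha_1(\theta\one,\cdot)\|\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
We abbreviate $q^s_t=q^s_t(\theta\one,\cdot)$ and $q^\alpha_t=q^\alpha_t(\theta\one,\cdot)$. First we show that $q^s_t\to q^\alpha_t$ weakly, for each $t>0$. Start the processes at $0$ and let $E^s(\theta)$ and $E^\alpha(\theta)$ be the events that $\theta\one+\bfX^s$ and $\theta\one+\bfX^\alpha$, respectively, stay in $\Gamma$ during $[0,t]$.

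The law of $\tau^\alpha$ has no atoms in $(0,\infty)$. Indeed, $\bfX^\alpha$ a.s.\ does not jump at a given time $u$, so $\tau^\alpha=u$ forces $X^\alpha_u$ into the null set $\partial\Gamma$. By scaling, $\P(E^\alpha(\theta))=\P_{\one}(\tau^\alpha>t\theta^{-\alpha})$ is therefore continuous in $\theta$.

Along any sequence $s\to\infty$, Skorokhod's representation theorem lets us assume that, almost surely, there are increasing bijections $\lambda_s$ of $[0,t]$ with
\[
\sup_{u\le t}|X^s_{\lambda_s(u)}-X^\alpha_u|\to0.
\]
Let $0<\eta<\theta$. For large $s$ we have $\eta\one\pm(X^s_{\lambda_s(u)}-X^\alpha_u)\in K$ for all $u\le t$, and then, by \eqref{eq:geom},
\[
1_{E^\alpha(\theta-\eta)}\le1_{E^s(\theta)}\le1_{E^\alpha(\theta+\eta)}.
\]
Letting $\eta\to0$ and using the continuity in $\theta$, we get $1_{E^s(\theta)}\to1_{E^\alpha(\theta)}$ a.s. Since also $X^s_t\to X^\alpha_t$ a.s., the weak convergence follows.

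Next, let $p^s_u$ be the density of $X^s_u$. By unimodality, for $y\ne0$ the value $p^s_u(y)$ lies between the averages of $p^s_u$ over the shells $\{|y|<|z|<|y|+\eta\}$ and $\{|y|-\eta<|z|<|y|\}$, where $0<\eta<|y|$. These converge to the corresponding averages of the continuous function $p^\alpha_u$. Thus $p^s_u(y)\to p^\alpha_u(y)$, and $p^s_u\to p^\alpha_u$ in $L^1$ by Scheff\'e's lemma.

Now fix $t\in(0,1)$. As $p^\alpha_{1-t}$ is bounded and continuous, the functions $q^s_t*p^\alpha_{1-t}$ converge to $q^\alpha_t*p^\alpha_{1-t}$ pointwise and with their integrals, hence in $L^1$. By the previous paragraph,
\[
q^s_t*p^s_{1-t}\to q^\alpha_t*p^\alpha_{1-t}\quad\text{in }L^1.
\]
By the Markov property, $q^s_t*p^s_{1-t}-q^s_1$ is a positive measure of mass $q^s_t(\Rd)-q^s_1(\Rd)$, and similarly for $\bfX^\alpha$. Consequently,
\[
\limsup_{s\to\infty}\|q^s_1-q^\alpha_1\|\le2\,\P_{\theta\one}(t<\tau^\alpha\le1).
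\]
The right-hand side tends to $0$ as $t\to1$.
\end{proof}

\subsection{The proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_s\in\Gamma$ and $x_s/b(s)\to0$. This includes the case of a fixed starting point. Put
\[
\mu_s(x)=\P_x\big(X_s/b(s)\in\cdot\,|\,\tau>s\big),\qquad\mu^{(\theta)}=\P_{\theta\one}\big(X^\alpha_1\in\cdot\,|\,\tau^\alpha>1\big).
\]
The last conditioning makes sense by Lemma~\ref{lem:surv} applied to $\bfX^\alpha$. Since $\Gamma$ is a cone, $\mu_s(\theta b(s)\one)$ is the normalization of $q^s_1(\theta\one,\cdot)$. By Lemma~\ref{lem:inv}, it converges to $\mu^{(\theta)}$ in total variation.

Fix $\epsilon\in(0,1)$ and let $\theta>0$ be so small that $c_2\theta^{-\alpha}>1/(2C_0\epsilon)$. By \eqref{eq:rv}, for large $s$ we have $h(\theta b(s))>h(r(\epsilon s))$, and so $|x_s|\le\theta b(s)<r(\epsilon s)$. Dilations preserve the norm $\|\cdot\|$, therefore $\|\mu_s(x_s)-\mu_s(\theta b(s)\one)\|\le O_s(r(\epsilon s))$ and
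\begin{equation}\label{eq:final}
\limsup_{s\to\infty}\|\mu_s(x_s)-\mu^{(\theta)}\|\le\omega(\epsilon).
\end{equation}
In particular, $\|\mu^{(\theta)}-\mu^{(\theta')}\|\le2\omega(\epsilon)$ for all sufficiently small $\theta$ and $\theta'$. By Proposition~\ref{prop:forget} and completeness, the limit
\[
\mu^\alpha:=\lim_{\theta\to0^+}\mu^{(\theta)}
\]
exists in total variation. It is a probability measure on $\Gamma$, defined in terms of $\alpha$ and $\Gamma$ only. Letting $\theta\to0$ and then $\epsilon\to0$ in \eqref{eq:final}, we obtain \eqref{eq:main}.
\end{proof}

\begin{example}
Let $\nu$ be a non-increasing profile equal to $r^{-d-\alpha}$ for large $r$. If $\nu(r)=r^{-d-2}\ln^{-2}(1/r)$ for small $r$, then {\bf A1} fails. If $\nu(r)=r^{-d}/\ln(1/r)$ for small $r$, then $\psi(\xi)\le2h(1/|\xi|)=O(\ln\ln|\xi|)$ at infinity, and {\bf A3} fails. Theorem~\ref{thm:main} covers both cases.
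\end{example}

\end{document}
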